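# Measuring the fidelity of any quantum circuit down to the gauge limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror circuit fidelity estimation (MCFE) measures how well a quantum computer runs a classically intractable circuit, by comparing the circuit with a noisy reversal of itself. Its systematic error cannot be reduced by taking more data. We show that this error can be of order one, and we introduce a protocol that removes it. Our protocol allows arbitrarily correlated errors. It estimates the fidelity of any circuit to any desired precision, up to a floor that is bounded by state preparation errors alone and that no protocol can avoid. At fixed total noise, the number of runs of the circuit is independent of the number of qubits. We extend the protocol to local single-qubit errors with arbitrary gate dependence, which the theory of MCFE excludes. We also prove a sharp form of the conjecture on which that theory rests.

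---

Quantum processors now run circuits whose outputs cannot be checked by simulation. Confidence in such an experiment depends on knowing the fidelity $F(c)$ with which the circuit $c$ was executed. Proctor *et al.* [1] showed how to estimate $F(c)$ for a general circuit, by following $c$ with a randomly compiled reversal and observing how close the qubits come to their initial state. Their method, *mirror circuit fidelity estimation* (MCFE), has since been used to build scalable benchmarks [2].

The reversal is itself noisy. MCFE divides out this noise by approximating the fidelity of a sequence of error channels with the product of their fidelities. The approximation is correct to first order in the total error probability. At lower fidelities its accuracy rests on a conjecture, and the remaining error does not shrink with more data. The theory also requires single-qubit errors to be independent of the gate being applied.

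Here we introduce *calibrated mirror fidelity estimation* (CMFE), which has rigorous error bounds at low as well as high fidelity. CMFE cancels the errors in the reversal. This would normally require a complete noise model, which takes exponentially many experiments to learn [3]. We show that, for fidelity estimation, only individually likely errors need to be identified. The others can be treated as a single loss factor, even when together they make up most of the noise. The systematic error that remains comes from the impossibility of separating preparation errors from gate errors, and we show that it is unavoidable.

Other methods give weaker or more specialized guarantees. Direct fidelity estimation [4] is efficient only for restricted circuits. Accreditation [5] bounds the error of a randomly compiled circuit, and Clifford proxy circuits [6] estimate that error to first order. Ref. [7] lower-bounds the fidelity of doped Clifford states. Probabilistic error cancellation [8,9] can be made unbiased despite state preparation and measurement (SPAM) errors [10], but its scalable forms assume a sparse, quasi-local noise model. Ref. [10] is the closest work to ours after Ref. [1], and we borrow from it the idea of choosing a gauge to reduce sampling cost. Our calibration adapts the population recovery algorithm of Flammia and O'Donnell [11], which Ref. [12] extends to known depolarizing SPAM errors. Our treatment of gate dependence builds on the theory of randomized benchmarking [13], and our lower bounds use known gauge freedoms [14,15]. To our knowledge, no earlier protocol efficiently estimates the fidelity of a general circuit to adjustable precision using noisy operations with unstructured errors.

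## Results

### Circuits, errors and fidelity

An $n$-qubit circuit $c$ ideally implements a unitary superoperator $\mathcal U=\mathcal U(c)$. The device implements a channel $\phi(c)=\mathcal U\mathcal E(c)$, where the error map $\mathcal E(c)$ is arbitrary. We wish to estimate $F(c)=F(\mathcal E(c))$, where

$$F(\mathcal A)=\langle\varphi|(\mathcal I\otimes\mathcal A)[|\varphi\rangle\langle\varphi|]|\varphi\rangle=4^{-n}\,\mathrm{Tr}\,\mathcal A \tag{1}$$

and $\varphi$ is maximally entangled. Let $L$ be a layer of independent, uniformly random single-qubit Clifford gates, and let $\mathcal L=\mathcal U(L)$. Ref. [1] proves that every channel satisfies

$$F(\mathcal A)=\sum_x\left(-\tfrac12\right)^{|x|}\langle x|\,\mathbb E\{\mathcal L^\dagger\mathcal A\mathcal L\}[|0\rangle\langle0|]\,|x\rangle, \tag{2}$$

where $|x|$ is the Hamming weight. By linearity, this extends to linear combinations of channels.

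A *Pauli map* is a real combination $\mathcal S=\sum_Pa_P\mathcal P$ of the superoperators $\mathcal P[\rho]=P\rho P$. We write $\|\mathcal S\|_1=\sum_P|a_P|$ and $\|\mathcal S\|_\infty=\max_P|a_P|$. The map is *isotropic* if $a_P$ depends only on the support of $P$. Isotropic maps commute with all single-qubit gates.

Like MCFE, we use a reference circuit $l_de_d\cdots l_1e_1l_0$ that ideally implements $\mathcal U^\dagger$. Each $l_i$ is a layer of arbitrary single-qubit gates, and each $e_i$ is a layer of self-inverse two-qubit Clifford gates. We assume Markovian errors and, for now, gate-independent single-qubit errors [see Supporting Information (SI) A]. Randomized compilation [16] then turns $e_i$ into $\mathcal S_i\,\mathcal U(e_i)$, where $\mathcal S_i$ is an arbitrary $n$-qubit Pauli channel with fidelity $F_i$. Twirling turns the SPAM errors into isotropic maps $\mathcal E_{\rm sp}$ and $\mathcal E_{\rm m}$. The circuit $c$ is never twirled.

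We assume that these Pauli maps have positive eigenvalues, and that we know upper bounds on their strength:

$$\ln\Gamma\ge\sum_{i=1}^d\|\log\mathcal S_i\|_1,\qquad R\ge\max\Big\{\|\log\mathcal E_{\rm sp}\|_1+\|\log\mathcal E_{\rm m}\|_1,\ \max_i\|\log\mathcal S_i\|_1\Big\}. \tag{3}$$

So $\Gamma$ measures the noise in the whole reference, and $R$ measures the noise in one step. If every $F_i>1/2$, then the $\mathcal S_i$ automatically have positive eigenvalues and we can take $\Gamma=\prod_i(2F_i-1)^{-1}$.

### The systematic error of MCFE

MCFE applies Eq. (2) to three experiments: $c$ followed by the reference, a randomly compiled version of $c$ followed by the reference, and SPAM alone. From the results $S_1,S_2,S_3$ it reports $\chi_F=S_1/\sqrt{S_2S_3}+\mathcal O(4^{-n})$. Two exactly solvable examples show how far this can be from $F(c)$.

First, let $c$ consist of $d$ CZ gates on qubits 1 and 2. The only error is a rotation $Z(\theta)=e^{-i\theta Z/2}$ of qubit 1 after each CZ, so every assumption of Ref. [1] holds. If $d\theta$ is an odd multiple of $\pi$, then $\mathcal E(c)$ is a $Z$ error and $F(c)=0$. The twirled reference cancels that error with probability $(1-\mu)/2$, where $\mu=\cos^d\theta$. Hence $S_1=(1-\mu)/2$, $S_2=(1+\mu^2)/2$ and $S_3=1$, so for $n\gg1$

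$$\chi_F=\frac{1-\mu}{\sqrt{2(1+\mu^2)}}. \tag{4}$$

With $d=100$ and $\theta=\pi/20$, each gate has fidelity 99.4% and MCFE reports 0.48. As $d$ grows, the report approaches $1/\sqrt2$.

Gate-dependent errors can be worse. Let $c$ alternate a CZ with a generic rotation $Z(\beta)$ of qubit 1, $d$ times. Suppose that the rotation is executed as $Z(\beta+\pi/d)$, whichever Clifford gates are merged with it, and that everything else is perfect. Because $Z(-\beta)=XZ(\beta)X$, the reversal undoes the error exactly. So $\chi_F=1$, while $F(c)=0$.

### Why rare errors need not be identified

Our protocol rests on an elementary inequality. For any Pauli map $\mathcal S$ and any superoperators $\mathcal A$ and $\mathcal B$,

$$|F(\mathcal A\mathcal S\mathcal B)|\le\|\mathcal S\|_\infty\,\|\mathcal A\|_\diamond\|\mathcal B\|_\diamond , \tag{5}$$

where $\|\cdot\|_\diamond$ is the diamond norm (SI B). The corresponding bound for a general observable contains $\|\mathcal S\|_1$, which can be exponentially larger. Fidelity is special because an error contributes to it only if the rest of the circuit cancels that error, and the cancellation probabilities of the different Paulis sum to one.

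The same observation settles the conjecture of Ref. [1] that fidelities approximately multiply unless the errors are concentrated on very few Paulis. Suppose that every $F_i\ge1/2$, and that no single Pauli carries more than a fraction $\kappa\le1$ of the error probability of any $\mathcal S_i$. Then, for all unitary superoperators $\mathcal V_i$, all channels $\mathcal E$ and all $d$,

$$0\le F\big(\mathcal V_d\mathcal S_d\mathcal V_d^\dagger\cdots\mathcal V_1\mathcal S_1\mathcal V_1^\dagger\,\mathcal E\big)-F(\mathcal E)\prod_iF_i\le\frac{\kappa}{1+\kappa}. \tag{6}$$

This is sharp for $\kappa=1,\frac13,\frac17,\dots$ (SI B). The value of $\kappa$ is fixed by the hardware, so reaching an adjustable precision requires a different protocol.

### Calibrated mirror fidelity estimation

Write $\mathcal S^{(i)}=\mathcal U(e_i)\,\mathcal S\,\mathcal U(e_i)^\dagger$. Experiments containing no two-qubit layer, or only the layer $e_i$, have the overall errors

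$$\mathcal C_0=\mathcal E_{\rm m}\mathcal E_{\rm sp},\qquad \mathcal C_i=\mathcal E_{\rm m}\mathcal S_i\mathcal E_{\rm sp}^{(i)} . \tag{7}$$

We learn the large coefficients of their logarithms, and then cancel the corresponding errors with weighted random Pauli gates [8,9].

For a Pauli map $\mathcal H$, define a random Pauli gate $P[\mathcal H]$ as follows. Draw a Poisson-distributed number of independent Paulis, with mean $\|\mathcal H\|_1$, choosing each with probability proportional to the magnitude of its coefficient. Multiply them together. Give the result the weight $\pm e^{\|\mathcal H\|_1}$, whose sign is the product of the signs of the drawn coefficients. The exponential series shows that the weighted average of this gate is $e^{\mathcal H}$.

Let $\sigma_t$ shrink each coefficient $a$ of a Pauli map to $\mathrm{sgn}(a)\max(|a|-t,0)$. Given a precision $\alpha\le1$ and a failure probability $\delta$, set $\eta=\alpha/[16(d+1)e^{9R}\Gamma]$. CMFE has four steps.

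1. From circuits with at most one two-qubit layer, find sparse Pauli maps $\mathcal K_0,\dots,\mathcal K_d$ with $\|\mathcal K_i-\log\mathcal C_i\|_\infty\le\eta$ and $\|\mathcal K_i\|_1\le\|\log\mathcal C_i\|_1$ (SI C).

2. Compute an isotropic $\mathcal G$ with $\|\mathcal G\|_1\le R$ such that the maps
$$\mathcal H_i=\sigma_{2\eta}\big(\mathcal K_i-\mathcal K_0+\mathcal G-\mathcal G^{(i)}\big) \tag{8}$$
satisfy $\sum_i\|\mathcal H_i\|_1\le\ln2\Gamma$ (SI D).

3. Sample $N$ circuits
$$M(c)=L^{-1}\,P[-\mathcal K_0]\,P[\mathcal G]\;l_d\,P[-\mathcal H_d]\,e_d\cdots l_1\,P[-\mathcal H_1]\,e_1\,l_0\;P[-\mathcal G]\;c\,L , \tag{9}$$
with the $e_i$ and the SPAM twirled. Merge the Paulis into adjacent single-qubit layers, and run each circuit once.

4. Multiply $(-1/2)^{|x|}$, where $x$ is the outcome, by the weights of the circuit's $P[\cdot]$ gates. Return the mean $\hat F$ of these numbers.

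To state the guarantee, let $\mathcal X$ be $\log\mathcal E_{\rm sp}$ with its identity coefficient set to zero. Its coefficients are the rates of the individual state preparation errors. Let $\xi=\|\mathcal X\|_1$, and let $r$ be the largest coefficient of $\mathcal X$ minus the smallest. For independent errors, $r$ is simply the largest rate.

Our main result, proved in SI E, is that with $N$ given by Eq. (12) and with probability at least $1-\delta$,

$$|\hat F-F(c)|\le\alpha+r\,\big(e^{2\xi}-F(c)\big). \tag{10}$$

More precisely, $\hat F$ is within $\alpha$ of

$$F_*(c)=F\big(\mathcal U^\dagger\mathcal E_{\rm sp}^{-1}\phi(c)\,\mathcal E_{\rm sp}\big), \tag{11}$$

and the second term of Eq. (10) bounds $|F_*(c)-F(c)|$.

That term is at most $re^{2\xi}$, whatever the circuit, its depth, the gate errors or the readout errors. It vanishes for perfect preparation, as in our first example, where $\Gamma=1/\mu\approx3.5$. For 100 qubits that are each wrongly prepared with independent probability $10^{-3}$, we have $r\approx5\times10^{-4}$ and $\xi\approx0.15$, so the term is below $7\times10^{-4}$.

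### Sample complexity

The number of mirror circuits needed is

$$N=\left\lceil 32\,e^{6R}\,\frac{\Gamma^2}{\alpha^2}\ln\frac4\delta\right\rceil, \tag{12}$$

which depends on $n$ and $d$ only through the noise. For weak layer errors, $\Gamma^2\approx\prod_iF_i^{-4}$. The sample bound for MCFE scales in the same way with the reference noise [1]. That bound is for relative precision, however, which costs us a further factor of $F(c)^{-2}$.

Calibration never runs $c$. If each $\mathcal C_i$ is a channel with fidelity at least $2/3$, then for fixed $R$ calibration takes

$$\mathcal O\!\left(\frac{d^2\Gamma^2}{\alpha^2}\ln\frac{nd\Gamma}{\alpha\delta}\right) \tag{13}$$

shots per distinct layer. With or without that condition, the number of shots and the number of classical arithmetic operations are polynomial in $n$, $d$, $\Gamma$, $e^R$, $1/\alpha$ and $\ln(1/\delta)$.

### The gauge limit

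The second term in Eq. (10) cannot be removed. In SI G we construct two physical error models that give identical statistics for every circuit. One has perfect preparation, and the other has preparation errors of rate $r$. Their values of $F(c)$ differ by $r(1-F(c))+\mathcal O(r^2)$, which matches Eq. (10) to leading order. Any protocol that converges to the right answer on the first model therefore has this bias on the second.

There is no such floor for the end-to-end fidelity $F_{\rm tot}(c)=F(\mathcal U^\dagger\mathcal E_{\rm m}\phi(c)\mathcal E_{\rm sp})$, which counts SPAM errors as part of the computation. If $P[\mathcal K_0]$ is inserted immediately after $c$, CMFE estimates $F_{\rm tot}(c)$ to arbitrary precision (SI E).

### Gate-dependent single-qubit errors

We now drop gate independence. Suppose that each single-qubit layer is a tensor product of channels. Each channel can depend arbitrarily on the qubit and the gate, provided that its infidelity is at most $\varepsilon$. Suppose also that SPAM errors are independent between qubits. The errors on $c$ and on the $e_i$ remain arbitrary channels.

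We *split* every single-qubit gate $u$ outside $c$. First, with a probability of order $\varepsilon$, we multiply $u$ by a random Pauli. Then we execute the result as a product of $2k$ gates, of which the first $2k-1$ are Haar random. In SI F we prove that, for a universal constant $C$ and $\varepsilon\le1/C$, the mean channel $\bar\phi(u)$ of a split gate obeys

$$\|\bar\phi(u)-\mathcal A\,\mathcal U(u)\,\mathcal B\|_\diamond\le(C\varepsilon)^{k/2}\quad\text{for every }u. \tag{14}$$

Here $\mathcal A$ and $\mathcal B$ are channels that do not depend on $u$ and have infidelity $\mathcal O(k^2\varepsilon)$. Splitting therefore enforces gate independence up to an exponentially small remainder.

Suppose that each $1-F_i$, the sum of the SPAM error probabilities, and $k^2n\varepsilon$ are all at most $1/C$. Run CMFE with split gates, $R=1$, and $\ln\Gamma\ge C[\sum_i(1-F_i)+dk^2n\varepsilon]$. Then

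$$|\hat F-F(c)|\le\alpha+C\big(q+k\sqrt{n\varepsilon}\big), \tag{15}$$

except with probability $\delta+N_g(C\varepsilon)^{k/2}$. Here $q$ is the largest preparation error probability of any one qubit, and $N_g$ is the number of gates split during the whole experiment.

This floor is also independent of depth. Both of its terms are unavoidable, up to constants and the factor $k$ (SI G). For example, consider deep circuits with a fixed error budget, so that $1-F_i$ and $n\varepsilon$ are $\mathcal O(1/d)$. Taking $\alpha=d^{-1/2}$ and fixed $\delta$ gives $N_g=\mathcal O(nd^4\ln nd)$, so $k=10$ makes the extra failure probability vanish as $d$ grows. The error is then $\mathcal O(q+d^{-1/2})$. Our second example lies in this regime, and there the error of MCFE is 1.

## Discussion

A noisy quantum computer can measure the fidelity of any of its circuits as accurately as gauge freedom permits in the worst case, with no assumption about the structure of its multi-qubit errors. Gate splitting may also be useful elsewhere, since accreditation, proxy benchmarks and error cancellation commonly assume gate-independent single-qubit errors [5,6,10].

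Some limitations remain. As with MCFE, the cost is exponential in the total noise. CMFE adds a calibration stage, and it needs each layer's errors to be the same there as in the mirror circuits. Gate-dependent crosstalk between single-qubit gates is not covered. Finally, our results are analytical and our constants are not optimized, so the practical cost is untested.

## References

1. T. Proctor, S. Seritan, E. Nielsen, K. Rudinger, K. Young, R. Blume-Kohout and M. Sarovar, *Establishing trust in quantum computations*, arXiv:2204.07568.
2. J. Hines and T. Proctor, arXiv:2312.14107.
3. O. Fawzi, A. Oufkir and D. Stilck França, arXiv:2301.09192.
4. S. T. Flammia and Y.-K. Liu, Phys. Rev. Lett. **106**, 230501 (2011).
5. S. Ferracin, T. Kapourniotis and A. Datta, New J. Phys. **21**, 113038 (2019).
6. S. Merkel *et al.*, arXiv:2503.05943.
7. S. Martiel *et al.*, arXiv:2607.25941.
8. K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017); S. Endo, S. C. Benjamin and Y. Li, Phys. Rev. X **8**, 031027 (2018).
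9. E. van den Berg, Z. K. Minev, A. Kandala and K. Temme, Nat. Phys. **19**, 1116 (2023).
10. E. H. Chen *et al.*, *Disambiguating Pauli noise in quantum computers*, arXiv:2505.22629.
11. S. T. Flammia and R. O'Donnell, *Pauli error estimation via Population Recovery*, arXiv:2105.02885.
12. R. O'Donnell and S. Sharma, arXiv:2510.00230.
13. J. J. Wallman, Quantum **2**, 47 (2018); S. T. Merkel, E. J. Pritchett and B. H. Fong, Quantum **5**, 581 (2021).
14. S. Chen *et al.*, Nat. Commun. **14**, 52 (2023); S. Chen, Z. Zhang, L. Jiang and S. T. Flammia, arXiv:2410.03906; Z. Xu, G. Liu and S. Chen, arXiv:2611.05561.
15. T. Proctor *et al.*, Phys. Rev. Lett. **119**, 130502 (2017).
16. J. J. Wallman and J. Emerson, Phys. Rev. A **94**, 052325 (2016).
17. E. Kushilevitz and Y. Mansour, SIAM J. Comput. **22**, 1331 (1993).
18. P. Gopalan, A. T. Kalai and A. R. Klivans, *Agnostically learning decision trees*, STOC (2008).
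19. S. Bubeck, *Convex Optimization: Algorithms and Complexity* (2015), Sec. 3.1.
20. A. Carignan-Dugas, J. J. Wallman and J. Emerson, New J. Phys. **21**, 053016 (2019).
21. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Sec. I.4.6.

## Supporting Information

### A. Assumptions and twirling

Sections C–E use three assumptions.

1. Errors are Markovian. The circuit $c$ and each layer are implemented by fixed channels, and the initial state $\rho$ and the measurement $\{E_x\}$ are fixed.
2. Errors on the single-qubit layers outside $c$ do not depend on the gates applied. As in Ref. [1], we assign them to adjacent operations and treat these layers as ideal. Any error assigned to $c$ counts as part of $\phi(c)$.
3. The twirled errors have positive eigenvalues and satisfy Eq. (3).

**Pauli maps.** Pauli maps commute, and composing them convolves their coefficients. Therefore

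$$\|\mathcal S\mathcal T\|_1\le\|\mathcal S\|_1\|\mathcal T\|_1,\qquad\|\mathcal S\mathcal T\|_\infty\le\|\mathcal S\|_1\|\mathcal T\|_\infty,\qquad\|\mathcal S\|_\diamond\le\|\mathcal S\|_1 . \tag{S1}$$

The exponential series then gives

$$\|e^{\mathcal H}\|_\diamond\le e^{\|\mathcal H\|_1},\qquad\|e^{\mathcal H}-\mathcal I\|_\infty\le\|\mathcal H\|_\infty e^{\|\mathcal H\|_1}. \tag{S2}$$

A Pauli channel with fidelity $F>1/2$ has $\|\mathcal I-\mathcal S\|_1=2(1-F)<1$. Its eigenvalues are therefore positive, and the logarithm series gives $\|\log\mathcal S\|_1\le-\ln(2F-1)$.

The operation $\mathcal S\mapsto\mathcal S^{(i)}$ is a self-inverse permutation of the coefficients. The isotropic maps are spanned by tensor products of single-qubit depolarizing channels. Equivalently, their eigenvalue on a Pauli depends only on its support. They are closed under products, exponentials and logarithms.

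**SPAM.** We use the standard twirl [14]. Let $Z_T$ be the product of $Z$ operators on a set $T$ of qubits. A random $Z_T$ after preparation turns $\rho$ into $2^{-n}\sum_T\mathrm{Tr}(\rho Z_T)Z_T$. This equals $\mathcal E_{\rm sp}[|0\rangle\langle0|]$ for the isotropic map with eigenvalues $\mathrm{Tr}(\rho Z_T)$.

Before measurement we apply a random Pauli, and we undo its bit flips classically. This turns the parity observable $O_T=\sum_x(-1)^{\sum_{j\in T}x_j}E_x$ into $2^{-n}\mathrm{Tr}(O_TZ_T)Z_T$. The measurement is then equivalent to an ideal one preceded by an isotropic map $\mathcal E_{\rm m}$.

These two maps need not be completely positive, and Eq. (10) does not require them to be. SPAM errors can thus be general, although strong many-qubit correlations can make $R$ large. Ref. [1] instead models SPAM errors as Pauli channels after the first single-qubit layer and before the last. Twirling those channels with random single-qubit Clifford gates makes them isotropic channels, so that model is included.

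### B. The fidelity of composed maps

Here we prove Eqs. (5) and (6). For a superoperator $\mathcal N$, let $J=(\mathcal I\otimes\mathcal N)[|\varphi\rangle\langle\varphi|]$. The numbers $F(\mathcal P\mathcal N)$ are the diagonal entries of $J$ in the orthonormal basis $\{(I\otimes P)|\varphi\rangle\}$. So $\sum_P|F(\mathcal P\mathcal N)|$ is at most the trace norm of $J$, which is at most $\|\mathcal N\|_\diamond$. Since $F$ is a trace, $F(\mathcal A\mathcal S\mathcal B)=\sum_Pa_PF(\mathcal P\mathcal B\mathcal A)$. Equation (5) follows.

If $\mathcal N$ is a channel, the $F(\mathcal P\mathcal N)$ form a probability distribution. Thus, if $a_-\le a_P\le a_+$ for all $P\ne I$,

$$a_-[1-F(\mathcal N)]\le\sum_{P\ne I}a_PF(\mathcal P\mathcal N)\le a_+[1-F(\mathcal N)]. \tag{S3}$$

The same bounds hold with $\mathcal V\mathcal P\mathcal V^\dagger$ in place of $\mathcal P$, because $\mathcal V^\dagger\mathcal N\mathcal V$ is a channel with the same fidelity.

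Let $f_j$ be the fidelity of $\mathcal E$ followed by the first $j$ rotated channels in Eq. (6). Equation (S3) gives

$$F_jf_{j-1}\le f_j\le F_jf_{j-1}+\kappa(1-F_j)(1-f_{j-1}).$$

Put $\Delta_j=f_j-F(\mathcal E)\prod_{i\le j}F_i$, so that $\Delta_0=0$ and $\Delta_j\le f_j$. Then

$$F_j\Delta_{j-1}\le\Delta_j\le[F_j-\kappa(1-F_j)]\,\Delta_{j-1}+\kappa(1-F_j).$$

The bracket is nonnegative, and the right side equals $\kappa/(1+\kappa)$ when $\Delta_{j-1}$ does. Equation (6) follows by induction.

For sharpness, take $\mathcal E=\mathcal V_i=\mathcal I$ and a common $F_i<1$. Spread the errors uniformly over the non-identity elements of a fixed group of $2^m$ Paulis, so that $\kappa=1/(2^m-1)$. As $d\to\infty$, the net error becomes uniform on the group, and $\Delta_d\to2^{-m}=\kappa/(1+\kappa)$.

### C. Calibration

Fix $\mathcal C=\mathcal C_i$, and let $\delta'=\delta/[2(d+1)]$. It suffices to approximate every coefficient of $\log\mathcal C$ within $\eta/2$, with failure probability $\delta'$. Applying $\sigma_{\eta/2}$ then leaves each coefficient within $\eta$ of the true one and no larger in magnitude, as step 1 requires.

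Divide the qubits into blocks, one for each gate of $e_i$ and one for each idle qubit, with $e_0$ empty. Let $U_b$ be the ideal unitary on block $b$. To *probe* a Pauli $Q=\bigotimes_bQ_b$, prepare on each block a product state that is a $+1$ eigenstate of $U_b^\dagger Q_bU_b$. Apply the twirled layer, and measure each qubit in the basis given by $Q$. This yields a value $y_b=\pm1$ for each $Q_b$.

The statistics are those of the ideal experiment with $\mathcal C$ applied before measurement. In particular, the mean of $\prod_by_b$ is the eigenvalue $\lambda_Q$ of $\mathcal C$ on $Q$. Below, $s(P,Q)$ is $+1$ if $P$ and $Q$ commute and $-1$ otherwise.

#### 1. Channels with fidelity at least 2/3

We use the branch-and-prune method of Ref. [11], applied to blocks. Probe independent, uniformly random $Q$. If $\mathcal C$ applies $P$, then $y_b=s(P_b,Q_b)$. For a prefix $\beta=(\beta_1,\dots,\beta_j)$ of block Paulis, the sign $\prod_{b\le j}y_b\,s(\beta_b,Q_b)$ has mean 1 if $P$ begins with $\beta$, and mean 0 otherwise. It is therefore an unbiased estimate of the probability of that prefix.

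Let $\tau=\eta/36$. Let $\Omega$ be the set of one-block extensions of prefixes that have probability at least $\tau$, including the empty prefix. This is a fixed set with at most $16n/\tau$ elements. By Hoeffding's inequality, $\lceil2\tau^{-2}\ln(32n/\tau\delta')\rceil$ probes estimate all of their probabilities within $\tau$, except with probability $\delta'$. This count gives Eq. (13).

Grow prefixes one block at a time, keeping those whose estimate is at least $2\tau$. By induction, every prefix examined lies in $\Omega$, and every prefix kept has probability at least $\tau$. Every Pauli with probability at least $3\tau$ survives. Let $\hat{\mathcal C}$ assign each survivor its estimate minus $\tau$, and all other Paulis zero. Its coefficients lie between zero and those of $\mathcal C$, and $\|\mathcal C-\hat{\mathcal C}\|_\infty\le3\tau$.

Both $\mathcal I-\mathcal C$ and $\mathcal Z=\mathcal I-\hat{\mathcal C}$ have 1-norm at most $2/3+3\tau\le3/4$. By Eq. (S1), their $j$th powers differ by at most $3\tau j(3/4)^{j-1}$ in $\infty$-norm. Summing the logarithm series gives $\|\log\mathcal C-\log\hat{\mathcal C}\|_\infty\le12\tau$.

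To evaluate the series efficiently, set $\mathcal Z_1=\mathcal Z$, and obtain $\mathcal Z_{j+1}$ from $\mathcal Z\mathcal Z_j$ by deleting coefficients of magnitude below $\tau^2$. Since $\|\mathcal Z_j\|_1\le(3/4)^j$, these maps have at most $\tau^{-2}$ terms and vanish after $\mathcal O(\ln1/\tau)$ steps. The errors $E_j=\|\mathcal Z_j-\mathcal Z^j\|_\infty$ obey $E_{j+1}\le\frac34E_j+\tau^2$. Therefore

$$E_j\le\min\{4\tau^2,\,2(3/4)^j\}\le\sqrt8\,\tau\,(3/4)^{j/2},$$

and $\sum_jE_j/j\le6\tau$. So $-\sum_j\mathcal Z_j/j$ is within $18\tau=\eta/2$ of $\log\mathcal C$.

#### 2. The general case

The coefficient of $\mathcal P$ in $\log\mathcal C$ is $4^{-n}\sum_Qs(P,Q)\ln\lambda_Q$. This is a Fourier coefficient of $f(Q)=\ln\lambda_Q$ on $\mathbb Z_2^{2n}$, and $|f|\le\|\log\mathcal C\|_1\le2R$.

We use the Kushilevitz–Mansour algorithm [17], in its form for real functions [18]. Given query access to a function from $\mathbb Z_2^m$ to $[-1,1]$, it returns a sparse list that matches every Fourier coefficient within $t$, with unlisted coefficients read as zero. It fails with probability at most $\gamma$ and runs in time $\mathrm{poly}(m,1/t,\ln1/\gamma)$.

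Imagine estimating $f(Q)$ independently for every $Q$ from $\mathcal O(e^{4R}\eta^{-2}[n+\ln(1/\delta')])$ probes, with the estimates clipped to $[-2R,2R]$. Since $\lambda_Q\ge e^{-2R}$, Hoeffding's inequality makes all $4^n$ estimates accurate to $\eta/4$, except with probability $\delta'/2$. Each Fourier coefficient of this table is then within $\eta/4$ of that of $f$.

Run the algorithm on the table, suitably rescaled, to accuracy $\eta/4$ and with failure probability $\delta'/2$. An entry need only be measured when it is first queried, so the total cost is polynomial.

### D. Choosing the gauge

We now show that step 2 can be done efficiently whenever calibration succeeds. Let $\mathcal G_0=\log\mathcal E_{\rm sp}$. Equation (7) implies

$$\log\mathcal S_i=\log\mathcal C_i-\log\mathcal C_0+\mathcal G_0-\mathcal G_0^{(i)}. \tag{S4}$$

The function $\Phi(\mathcal G)=\sum_i\|\mathcal H_i\|_1$ is convex. At $\mathcal G=\mathcal G_0$, the argument of $\sigma_{2\eta}$ in Eq. (8) is within $2\eta$ of $\log\mathcal S_i$ in every coefficient. Hence $\Phi(\mathcal G_0)\le\ln\Gamma$.

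We do not know $\mathcal G_0$, and the search space has dimension $2^n$. We therefore use projected subgradient descent with sparse iterates, in the spirit of Ref. [18]. The standard guarantee [19] is as follows. Suppose that the subgradients have Euclidean norm at most $B$, and that a feasible point $\mathcal G_0$ is within distance $R$ of the start. Then $T$ steps of size $R/(B\sqrt T)$ visit a point with $\Phi\le\Phi(\mathcal G_0)+RB/\sqrt T$.

Our feasible set consists of the isotropic maps with $\|\mathcal G\|_1\le R$, and we start at zero. On this set the argument in Eq. (8) has 1-norm at most $5R$, so $\mathcal H_i$ has at most $5R/2\eta$ nonzero coefficients. Let $\Sigma_i$ be the Pauli map whose coefficients are their signs. Then $\sum_i(\Sigma_i-\Sigma_i^{(i)})$ is a subgradient, and we can take $B=2d\sqrt{5R/2\eta}$. So $T=\lceil(RB/\ln2)^2\rceil$ steps reach $\Phi\le\ln2\Gamma$.

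Each step is efficient. We store $\mathcal G$ as a list of supports with one coefficient each. Projection averages over Paulis with the same support and then applies $\sigma_t$ for a suitable $t\ge0$, so a step adds at most $5dR/\eta$ supports. A nonzero coefficient of $\mathcal H_i$ can occur only at a Pauli listed in $\mathcal K_i$ or $\mathcal K_0$, at one of the at most $R/\eta$ Paulis where $\mathcal G$ exceeds $\eta$ in magnitude, or at the image of one of the latter under $e_i$. These can be enumerated. Finally, to sample $P[\pm\mathcal G]$, we draw each Pauli by choosing a support and then a uniform Pauli with that support.

### E. Relating $\hat F$ to fidelity

We condition on successful calibration, which has probability at least $1-\delta/2$.

#### 1. The mean of the estimator

Let $h_i=\|\mathcal H_i\|_1$, and define the isotropic map $\mathcal D=e^{\mathcal G-\mathcal G_0}$. The residual errors are

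$$\mathcal W_0=\log\mathcal C_0-\mathcal K_0,\qquad\mathcal W_i=\log\mathcal C_i-\log\mathcal C_0+\mathcal G-\mathcal G^{(i)}-\mathcal H_i .$$

Steps 1 and 2 give $\|\mathcal W_0\|_\infty\le\eta$, $\|\mathcal W_0\|_1\le2R$ and $\|\mathcal W_i\|_\infty\le4\eta$. By Eq. (S4),

$$\mathcal W_i=\log\mathcal S_i+\log\mathcal D-\log\mathcal D^{(i)}-\mathcal H_i .$$

Hence $\|\mathcal W_i\|_1\le5R+h_i$, and

$$\mathcal D\,e^{-\mathcal H_i}\mathcal S_i\,\mathcal U(e_i)=e^{\mathcal W_i}\,\mathcal U(e_i)\,\mathcal D. \tag{S5}$$

Let $\mathcal R_0=\mathcal U(l_0)$ and $\mathcal R_j=\mathcal U(l_j)e^{-\mathcal H_j}\mathcal S_j\,\mathcal U(e_j)\mathcal R_{j-1}$. These are the weighted averages of the initial segments of the corrected reference. Equation (2) gives

$$\mathbb E\hat F=F\big(\mathcal E_{\rm m}e^{\mathcal G-\mathcal K_0}\,\mathcal R_d\,e^{-\mathcal G}\phi(c)\mathcal E_{\rm sp}\big).$$

Define $\mathcal T_j=\mathcal D\mathcal R_je^{-\mathcal G}\phi(c)\mathcal E_{\rm sp}$. Since $\phi(c)$ and the $\mathcal S_i$ are channels, Eq. (S2) gives

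$$\|\mathcal T_j\|_\diamond\le e^{4R+h_1+\dots+h_j}. \tag{S6}$$

We have $\mathcal De^{-\mathcal G}=\mathcal E_{\rm sp}^{-1}$ and $\mathcal E_{\rm m}e^{\mathcal G-\mathcal K_0}=e^{\mathcal W_0}\mathcal D$, and $\mathcal D$ commutes with each $\mathcal U(l_j)$. Together with Eq. (S5), these facts yield

$$\mathcal T_0=\mathcal U(l_0)\mathcal E_{\rm sp}^{-1}\phi(c)\mathcal E_{\rm sp},\qquad\mathcal T_j=\mathcal U(l_j)e^{\mathcal W_j}\mathcal U(e_j)\mathcal T_{j-1},\qquad\mathbb E\hat F=F(e^{\mathcal W_0}\mathcal T_d).$$

If every $e^{\mathcal W_j}$ were the identity, the mean would be exactly $F_*(c)$.

Replace these factors by the identity one at a time, in the order $j=0,d,d-1,\dots,1$. When factor $j\ge1$ is replaced, everything to its left is unitary and everything to its right is $\mathcal U(e_j)\mathcal T_{j-1}$. By Eqs. (5), (S2) and (S6), the change is at most

$$4\eta\,e^{5R+h_j}\,e^{4R+h_1+\dots+h_{j-1}}\le8\eta\,e^{9R}\Gamma .$$

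For $j=0$ the change is at most $2\eta e^{6R}\Gamma$. Therefore

$$|\mathbb E\hat F-F_*(c)|\le8(d+1)\eta\,e^{9R}\Gamma=\alpha/2. \tag{S7}$$

#### 2. Statistical error

The $N$ samples are independent. Their magnitude is at most

$$w=\exp\Big(2\|\mathcal G\|_1+\|\mathcal K_0\|_1+\sum_ih_i\Big)\le2e^{3R}\Gamma .$$

By Hoeffding's inequality and Eq. (12), $|\hat F-\mathbb E\hat F|$ exceeds $\alpha/2$ with probability at most $2e^{-N\alpha^2/8w^2}\le\delta/2$. So $|\hat F-F_*(c)|\le\alpha$ with overall probability at least $1-\delta$.

To estimate $F_{\rm tot}(c)$, insert $P[\mathcal K_0]$ after $c$. This replaces $\mathcal E_{\rm sp}^{-1}$ in $\mathcal T_0$ by $e^{-\mathcal W_0}\mathcal E_{\rm m}$, and it multiplies $w$ and the bound (S6) by at most $e^R$. Removing the extra factor $e^{-\mathcal W_0}$ last changes the mean by at most $\eta e^{3R}$. Precision $\alpha$ is therefore reached by dividing $\eta$ by $2e^R$ and multiplying $N$ by $e^{2R}$.

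#### 3. The effect of state preparation errors

Let $\mathcal Y=\mathcal U^\dagger\mathcal X\mathcal U$ and $\mathcal M_t=e^{-t\mathcal Y}\mathcal E(c)e^{t\mathcal X}$. Then $F(\mathcal M_0)=F(c)$. Also $F(\mathcal M_1)=F_*(c)$, because the identity coefficient of $\log\mathcal E_{\rm sp}$ cancels in Eq. (11). By cyclicity,

$$\frac{d}{dt}F(\mathcal M_t)=F\big((\mathcal X-\mathcal Y)\mathcal M_0\big)+F\big((\mathcal X-\mathcal Y)(\mathcal M_t-\mathcal M_0)\big).$$

By Eq. (S3), the first term has magnitude at most $r(1-F(c))$. Since $\|\mathcal X\|_\infty\le r$ and $\|\mathcal M_t-\mathcal M_0\|_\diamond\le e^{2t\xi}-1$, Eq. (5) bounds the second term by $2r(e^{2t\xi}-1)\le2rt(e^{2\xi}-1)$ for $0\le t\le1$. Integrating gives $|F_*(c)-F(c)|\le r(e^{2\xi}-F(c))$. This completes the proof of Eq. (10).

### F. Gate splitting

All implied constants in this section are universal. For a channel, let $\angle(\mathcal E)=\arccos\sqrt{F(\mathcal E)}$. The Bures angle between states is a metric and contracts under channels, so [20]

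$$|\angle(\mathcal E_1\mathcal E_2)-\angle(\mathcal E_1)|\le\angle(\mathcal E_2). \tag{S8}$$

#### 1. The mean channel of a split gate

Fix a qubit. Consider the bounded measurable functions from $SU(2)$ to its superoperators, with

$$(\psi\psi')(u)=\int dv\,\psi(uv^{-1})\psi'(v),\qquad\|\psi\|=\sup_u\|\psi(u)\|_\diamond .$$

They form a Banach algebra, to which we adjoin a unit. The ideal gates $\omega(u)=\mathcal U(u)$ satisfy $\omega^2=\omega$. The actual gates $\phi$ satisfy $\|\phi\|=1$, and the mean channel of a random $2k$-gate product equal to $u$ is $\phi^{2k}(u)$.

On a qubit, the diamond norm is at most twice the trace norm of the normalized Choi matrix. The Fuchs–van de Graaf inequality then gives $\|\phi-\omega\|\le\theta$, where $\theta=4\sqrt\varepsilon$. We take $\theta\le1/72$.

Let $m(z)=\min(|z|,|z-1|)$. The resolvent

$$(z-\omega)^{-1}=\frac{1-\omega}{z}+\frac{\omega}{z-1}$$

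has norm at most $3/m(z)$. So, when $m(z)\ge6\theta$, a Neumann series gives $\|(z-\phi)^{-1}\|\le6/m(z)$. Let $\Pi$ be the spectral idempotent of $\phi$ for the circle $|z-1|=1/2$. Integrating the difference of the two resolvents around that circle, and integrating $z^k(z-\phi)^{-1}$ around $|z|=6\theta$, gives

$$\|\Pi-\omega\|\le36\theta,\qquad\|\phi^k(1-\Pi)\|\le6(6\theta)^k. \tag{S9}$$

Put $\nu=(\Pi-\omega)^2$. Direct expansion shows that $\nu$ commutes with $\Pi$ and $\omega$, and that $\Pi\omega\Pi=\Pi(1-\nu)$ [21]. So $W=\omega(1-\nu)^{-1}$ satisfies

$$\Pi W\Pi=\Pi,\qquad\omega W=W\omega=W,\qquad\|W-\omega\|=\mathcal O(\theta^2).$$

Since $\Pi$ commutes with $\phi$ and $\Pi(W-1)\Pi=0$, Eq. (S9) implies

$$\|\phi^kW\phi^k-\phi^{2k}\|=\mathcal O\big((6\theta)^k\big). \tag{S10}$$

The relations $\omega W=W\omega=W$ say that $W(u)=\mathcal U(u)\mathcal Q=\mathcal Q\,\mathcal U(u)$, where $\mathcal Q=W(I)$. By Schur's lemma, $\mathcal Q$ multiplies the identity by a scalar $t_0$ and traceless operators by a scalar $t=1+\mathcal O(\varepsilon)$. Both are real, because $\phi$ is real in the Pauli basis and the contour is symmetric under conjugation. Writing out the convolution gives

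$$(\phi^kW\phi^k)(u)=\mathcal A_0\mathcal Q\,\mathcal U(u)\mathcal B,$$

where

$$\mathcal A_0=\int dv\,\phi^k(v)\,\mathcal U(v)^\dagger,\qquad\mathcal B=\int dv\,\mathcal U(v)^\dagger\phi^k(v).$$

Both $\mathcal A_0$ and $\mathcal B$ are mixtures of the error channels of $k$-gate sequences. They are therefore channels, with infidelity $\mathcal O(k^2\varepsilon)$ by Eq. (S8). Since $\phi^{2k}(u)$ preserves traces, letting $k\to\infty$ in Eq. (S10) shows that $t_0=1$.

It is possible that $t>1$, in which case $\mathcal Q$ is not a channel. This is why we multiply $u$ by a uniformly random Pauli with probability $p=\mathcal O(\varepsilon)$. Doing so replaces $t$ by $t(1-p)$, which is at most 1 when $p$ is a large enough multiple of $\varepsilon$. Then $\mathcal Q$ is replaced by a depolarizing channel with infidelity $\mathcal O(\varepsilon)$. Absorbing it into $\mathcal A_0$ defines $\mathcal A$ and proves Eq. (14).

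#### 2. CMFE with split gates

Each gate is split using fresh randomness that is not used elsewhere. By Eq. (14), replacing every split gate by $\mathcal A\,\mathcal U(u)\mathcal B$ changes the distribution of the entire experiment by at most $N_g(C\varepsilon)^{k/2}$ in total variation distance.

From now on, $\mathcal A$ and $\mathcal B$ denote the tensor products over all qubits, which have infidelity $\mathcal O(k^2n\varepsilon)$. Every circuit that we run begins and ends with a single-qubit layer, and such layers alternate with the other operations. The modified experiment is therefore exactly CMFE on a device with ideal single-qubit layers. That device has operations $\mathcal B\phi(e_i)\mathcal A$ and $\mathcal B\phi(c)\mathcal A$, initial state $\mathcal B[\rho]$, and a measurement preceded by $\mathcal A$.

By Eq. (S8), its layers have infidelity $\mathcal O(1-F_i+k^2n\varepsilon)$. Its SPAM errors remain independent between qubits. Each SPAM error probability $p$ becomes at most $2p+\mathcal O(k^2\varepsilon)$. To see this, note that a positive $2\times2$ matrix is at most twice its diagonal part, and that a qubit channel flips a basis state with probability at most twice its infidelity.

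So $\mathcal E_{\rm sp}$ and $\mathcal E_{\rm m}$ are products of weak depolarizing channels. For large enough $C$, Eq. (3) holds with the stated $\Gamma$ and $R=1$, and the calibration of Sec. C1 applies. Moreover, $\xi\le1$ and $r=\mathcal O(q+k^2\varepsilon)$.

Equation (10) now places $\hat F$ within $\alpha+\mathcal O(q+k^2\varepsilon)$ of

$$F\big(\mathcal U^\dagger\mathcal B\phi(c)\mathcal A\big)=F\big(\mathcal E(c)\,\mathcal A\,\mathcal U^\dagger\mathcal B\,\mathcal U\big).$$

By Eq. (S8) and $|\cos^2a-\cos^2b|\le|a-b|$, this quantity differs from $F(c)$ by at most $\angle(\mathcal A)+\angle(\mathcal B)=\mathcal O(k\sqrt{n\varepsilon})$. Since $k^2\varepsilon\le k\sqrt{n\varepsilon}$, Eq. (15) follows.

### G. Indistinguishable error models

Suppose that two models give the same statistics for all circuits, and that their values of $F(c)$ differ by $\Delta$. Then any estimator, with any amount of data, errs by at least $\Delta/2$ with probability at least $1/2$ on one of them.

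#### 1. State preparation errors

Let $c$ be a CNOT controlled on qubit 1. Let $\mathcal S$ apply $X_1$ with probability $p<1/2$. Let $\mathcal D$ apply each of $X_1$, $Y_1$ and $Z_1$ with probability $b=(1-e^{-4r})/4$, so that each has coefficient $r$ in $\log\mathcal D$. Single-qubit gates are perfect in both of the following models.

- In model A, preparation is perfect, the CNOT is $\mathcal S\,\mathcal U\mathcal D$, and the readout error is $\mathcal D$.
- In model B, the preparation error is $\mathcal D$, the CNOT is $\mathcal D\mathcal S\,\mathcal U$, and readout is perfect.

Any other two-qubit layer is preceded by $\mathcal D$ in model A and followed by $\mathcal D$ in model B. Since $\mathcal D$ commutes with single-qubit gates, the models agree on every circuit.

The CNOT maps $X_1$ to $X_1X_2$. So $\mathcal D$ can cancel the error in $\mathcal S$ in model B but not in model A, and

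$$F_A=(1-p)(1-3b),\qquad F_B=F_A+pb .$$

The gap is $pb=r(1-F_B)+\mathcal O(r^2)$. Here $\xi=3r$, so the second term of Eq. (10) has the same expansion. For a fixed small $p$, the gap is also proportional to the preparation error probability $q=2b$. The term $q$ in Eq. (15) is therefore necessary too.

#### 2. Gate-dependent errors

Let $n$ be even, let $c$ be one layer of $n/2$ CNOTs, and let $\mathcal V_x$ be conjugation by $\exp(-ix\sum_jZ_j)$. In model A, that layer is implemented as $\mathcal V_x\,\mathcal U\mathcal V_x^\dagger$ and everything else is perfect. Model B conjugates every operation of model A by $\mathcal V_\vartheta$, with $\vartheta=\sqrt\varepsilon/2$. This leaves SPAM perfect and changes no statistics. By Eq. (S8), the single-qubit gates of model B have infidelity at most $4\vartheta^2=\varepsilon$.

In model A, the error on a CNOT with control 1 and target 2 is $e^{-ixZ_1Z_2}e^{ixZ_2}$, whose normalized trace is $\cos^2x$. So

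$$F_A=\cos^{2n}x,\qquad F_B=\cos^{2n}(x+\vartheta).$$

Take $x=a/\sqrt n$ for a small constant $a$, and suppose that $n\varepsilon\le4a^2$, so that $\vartheta\le x$. On $[x,2x]$, the derivative of $\cos^{2n}$ has magnitude $\Theta(\sqrt n)$. Hence $F_A-F_B=\Theta(\sqrt{n\varepsilon})$, which matches Eq. (15) up to a constant and the factor $k$.
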